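\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}

\title{Admissibility over Semi-Global Fields in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is admissible over a field if it is the Galois group of a maximal subfield of a central division algebra. We study admissibility over function fields of curves over a complete discretely valued field of mixed characteristic $(0,p)$ with algebraically closed residue field. We list all admissible groups when the absolute ramification of a model is small. This covers semistable curves of every genus over the completion of $\mathbb{Q}_p^{\mathrm{nr}}$. For arbitrary ramification and arbitrary reduction, we determine exactly when the $p$-Sylow subgroup is unconstrained, and we show that in $p$-rank zero it is metacyclic up to bounded index.
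\end{abstract}

\section{Introduction}

Schacher \cite{Sch68} asked which finite groups are admissible over a given field, and showed that over $\mathbb{Q}$ their Sylow subgroups are metacyclic (cyclic-by-cyclic). Liedahl \cite{Lie94} found that the cyclotomic part of a number field restricts the metacyclic groups that occur.

Now let $F$ be the function field of a curve over a complete discretely valued field $K$ whose residue field $k$ is algebraically closed of characteristic $p$. Harbater, Hartmann and Krashen \cite[Proposition 3.5]{HHK11} proved that every group $G$ admissible over $F$ satisfies the following condition.
\begin{enumerate}
\item[(S)] For each prime $q\neq p$, the $q$-Sylow subgroups of $G$ are abelian of rank at most $2$.
\end{enumerate}
They proved the converse when $p\nmid |G|$. Davidov \cite{Dav23} proved the converse for all $G$ when $K$ has characteristic $p$.

We treat the remaining case, where $K$ has characteristic $0$ and $p>0$. Here the answer depends on the curve. We may assume that $K$ is algebraically closed in $F$. Fix a regular projective model $\widehat X$ of $F$ whose reduced closed fiber has normal crossings. For an irreducible component $Y$ of the closed fiber, let $F_Y$ be the completion of $F$ along $Y$. We use three notions.
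\begin{itemize}
\item The integer $e$ is the largest absolute ramification index of the fields $F_Y$. For a semistable model it is the absolute ramification index of $K$.
\item $Y$ has \emph{positive $p$-rank} if its normalization has a connected \'etale $\Z/p$-cover. Otherwise it has \emph{$p$-rank zero}.
\item $Y$ is \emph{almost standard} (compare \cite{VZI20}) if there is a finite extension $K_0/K$ such that $F_YK_0$ is unramified over $F_Y$ and has the same value group as $K_0$. A component of multiplicity $m$ prime to $p$ is almost standard: adjoin an $m$-th root of a uniformizer of $K$.
\end{itemize}

\begin{theorem*}[Theorem \ref{main}]
Let $G$ be a finite group with $p$-Sylow subgroup $P$.
\begin{enumerate}
\item[i.] Suppose that $e<p-1$ or $e=1$. Then $G$ is admissible over $F$ if and only if it satisfies \textup{(S)} and either $P$ is metacyclic or some component has positive $p$-rank.
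\end{enumerate}
For arbitrary $e$, there are three cases.
\begin{enumerate}
\item[ii.] If some almost standard component has positive $p$-rank, then $G$ is admissible if and only if it satisfies \textup{(S)}.
\item[iii.] Suppose that components of positive $p$-rank exist but none is almost standard. Then $G$ is admissible if it satisfies \textup{(S)} and $P$ is elementary abelian, but $(\Z/p^m)^3$ is not admissible for large $m$.
\item[iv.] Suppose that all components have $p$-rank zero. If $G$ is admissible, then $P$ has a characteristic metacyclic subgroup of index at most $p^5(2e)^6$, and every subgroup of $P$ is generated by at most $\log_pe+5$ elements. Conversely, every metacyclic $p$-group has an admissible subgroup of index at most $e$.
\end{enumerate}
\end{theorem*}

Thus Davidov's characterization holds in mixed characteristic exactly in case ii. Example \ref{torsor} shows that case iii occurs. Example \ref{tate} shows that the bound $\log_pe+5$ is optimal up to an additive constant. It follows that part i needs a restriction on $e$, and that the index bound in part iv must grow at least linearly in $e$. We do not know the optimal range for part i, and outside that range we do not obtain a complete list in cases iii and iv.

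The main idea is the following. If a splitting field has degree equal to the period of a sufficiently wild Brauer class, then its different is nearly as large as its degree allows. Over $F_Y$, differentials have only two independent directions. As a result, each elementary abelian section of rank at least $3$ in the Galois group lowers the different by a definite amount.

Section \ref{patching} uses patching to reduce the constructions to the case of $p$-groups, which is treated in Section \ref{sylow}. Section \ref{perind} supplies an auxiliary period-index statement. Section \ref{vertical} studies Galois splitting fields along the closed fiber. Section \ref{mainsection} contains the proof of the theorem and the two examples.

\section{Field Patching}\label{patching}

\begin{notation}
From now on $K$ has characteristic $0$, and $k,p,F,\widehat X,e$ are as above. Let $\pi$ be a uniformizer of $K$, let $[c]\in K$ be the Teichm\"uller lift of $c\in k$, and let $C$ be the generic fiber of $\widehat X$. For any point $Q$ of a regular model, $F_Q$ is the fraction field of the complete local ring $\widehat{R_Q}$. A \emph{valuation of $F$} means a rank one valuation $v$ that is nonnegative on $\cO_K$, and $F_v$ is the completion. If $v$ is nontrivial on $K$ we take $v(p)=1$. We put $\rho=p/(p-1)$. The class of a cyclic algebra is written $(\chi,a)$.
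\end{notation}

Finite extensions of $K$ and function fields of curves over $k$ are $C_1$. So they have trivial Brauer group and cohomological dimension at most $1$.

To prove $G$ admissible, it suffices to find a $G$-Galois $F$-algebra that splits a class of index divisible by $|G|$. Indeed, each factor of the algebra then has degree at least $|G|$. So the algebra is a field, and it is a maximal subfield of the division algebra in that class.

Take a regular model with closed fiber $X$, and a nonempty finite set $\mathscr P$ of closed points containing the points where components meet. As in \cite[Section 2]{Dav23}, each connected component $U$ of $X\setminus\mathscr P$ gives a field $F_U$, and $F_U\subset F_Q$ for $Q\in U$. Each branch $\wp$ of $X$ at $Q\in\mathscr P$ along $U$ gives a field $F_\wp$, the completion of $F_Q$ at $\wp$, which contains $F_U$.

\begin{theorem}[{\cite[Theorems 6.4 and 7.1]{HH10}, \cite[Proposition 3.3]{HHK15}}]\label{patch}
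Suppose that $G$-Galois algebras are given over the fields $F_Q$, for $Q\in\mathscr P$, and over the fields $F_U$, together with isomorphisms over the fields $F_\wp$. Then they are induced by a $G$-Galois $F$-algebra. The same holds for central simple algebras.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.4, Lemma 2.4, Example 3.3]{HHKP}}]\label{lg}
\leavevmode
\begin{enumerate}
\item[i.] Each $F_v$ contains $F_Q$ for some point $Q\in X$. If $v$ is nontrivial on $K$, one can take the center of $v$. Otherwise one can take a closed point.
\item[ii.] Let $Q_0,Q_1,\dots$ be closed points, with $Q_{i+1}$ lying over $Q_i$ on the blow-up at $Q_i$. The union of their local rings is a valuation ring, whose henselization is contained in $\bigcup F_{Q_i}$.
\item[iii.] The index of a class in $\Br(F)$ is the least common multiple of its indices over the fields $F_v$.
\end{enumerate}
\end{theorem}

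Part iii is the cited local-global principle, applied to generalized Severi--Brauer varieties. It holds equally for finite extensions of $F$.

\begin{lemma}\label{points}
\leavevmode
\begin{enumerate}
\item[i.] If $K'/K$ is finite, every nonempty open subset of $C(K')$ contains infinitely many points with residue field $K'$.
\item[ii.] Let $z\in C$ be a closed point and let $F'\subset F_z$ be finite over $F$. After enough blow-ups, the closure of $z$ meets the closed fiber at a point $Q$ with $F'\subset F_Q\subset F_z$. Moreover, there are regular parameters $u,y$ at $Q$ that define the reduced closed fiber and the closure of $z$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of a nonconstant element of $F$ on the given open set include an open subset of $K'$. They therefore include infinitely many primitive elements, which proves i.

For ii, repeatedly blow up the closed point of the closure of $z$. The resulting valuation ring is the composite of $z$ with the valuation of $K(z)$. Since $K(z)$ is complete, the henselization of $F$ at this valuation is the algebraic closure of $F$ in $F_z$. Now use Theorem \ref{lg}.ii and embedded resolution.
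\end{proof}

Part ii can be applied to finitely many points $z$ at once, with distinct points $Q$. The next lemma is a variant of \cite[Lemma 4.2]{HHK11} in which the algebra need not be split away from the chosen points.

\begin{lemma}\label{surgery}
Let $A$ be a $G$-Galois $F$-algebra that splits $\alpha_0\in\Br(F)$. Let $Q_1,\dots,Q_l$ be distinct closed points of a regular model such that each $F_{Q_i}$ splits $\alpha_0$. For each $i$, let $A_i$ be a $G$-Galois $F_{Q_i}$-algebra that splits $\alpha_i\in\Br(F_{Q_i})$. Assume that $A_i\cong A$ and $\alpha_i=0$ over every branch at $Q_i$. If $|G|$ divides the least common multiple of the indices of $\alpha_0,\dots,\alpha_l$, then $G$ is admissible over $F$.
\end{lemma}

\begin{proof}
Put the $Q_i$ in $\mathscr P$. Theorem \ref{patch} gives a $G$-Galois algebra $L$ inducing $A_i$ at $Q_i$ and $A$ on all other patches. For $i\geq1$ it also gives a class $\alpha_i'\in\Br(F)$ inducing $\alpha_i$ at $Q_i$ and $0$ on all other patches. Put $\alpha_0'=\alpha_0$.

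On every patch, $L$ splits every $\alpha_i'$. By Theorem \ref{lg}, parts i and iii, each factor of $L$ splits every $\alpha_i'$. A sum of suitable primary components of the $\alpha_i'$, one for each prime, has index divisible by $|G|$.
\end{proof}

\begin{proposition}\label{reduction}
If $G$ satisfies \textup{(S)} and its $p$-Sylow subgroup $P$ is admissible over $F$, then $G$ is admissible over $F$.
\end{proposition}

\begin{proof}
Let $M/F$ be Galois with group $P$ and split a class $\alpha_0$ of index $|P|$. Put $A=\operatorname{Ind}_P^GM$. Over some finite extension $K'/K$, the curve of $M$ has a point at which it is \'etale over $C$. By the inverse function theorem and Lemma \ref{points}.i, infinitely many closed points of $C$ split completely in $M$.

For each prime $q\neq p$ dividing $|G|$, choose a different such point $z$. Take $Q,u,y$ as in Lemma \ref{points}.ii with $M\subset F_Q$, so that $A$ and $\alpha_0$ split over $F_Q$. Write a $q$-Sylow subgroup as $H=\Z/n_1\times\Z/n_2$. Following the method of \cite[Proposition 4.4]{HHK11}, put
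\[a=\frac{y}{y+u},\qquad b=\frac{y+u^2}{y+u}.\]
The $H$-Galois algebra $F_Q[a^{1/n_1},b^{1/n_2}]$ splits the symbol algebra of degree $n_1n_2$ defined by $a$ and $b$. The residue of this symbol at $z$ is given by the uniformizer $u$ of $K(z)$, so its index is $n_1n_2$. Over the branch at $Q$, both $a$ and $b$ are $n_1n_2$-th powers. Induce from $H$ to $G$ and apply Lemma \ref{surgery}.
\end{proof}

\section{Admissibility of the $p$-Sylow Subgroup}\label{sylow}

Throughout, \emph{totally ramified} means that the ramification index equals the degree. We begin with an Artin--Schreier equation in characteristic $0$, in the manner of \cite{MW56}.

\begin{lemma}\label{AS}
Let $E$ be a complete valued extension of $K$, let $r=p^N$, and let $a\in E$ satisfy $-1\leq v(a)<0$. If $\Theta^r-\Theta=a$, then $E(\Theta)$ contains all the roots of this equation. Their differences from $\Theta$ are integral and reduce bijectively onto $\mathbb F_r$. In particular, if $1/a$ is a uniformizer, then $E(\Theta)/E$ is totally ramified with group $(\Z/p)^N$.
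\end{lemma}

\begin{proof}
We have $v(\Theta)=v(a)/r$, so $v(p\Theta^i)>0$ for $i<r$. Hence the polynomial $(\Theta+Z)^r-(\Theta+Z)-a$ is integral and reduces to $Z^r-Z$. Apply Hensel's lemma.
\end{proof}

It follows that the maximal pro-$p$ Galois group of any finite extension of $K$, which is free, has infinite rank.

\begin{proposition}\label{positive}
Let $Y$ have positive $p$-rank. Then every elementary abelian $p$-group is admissible over $F$. If $Y$ is almost standard, every finite $p$-group is admissible over $F$.
\end{proposition}

\begin{proof}
Let $|P|=p^n$. The normalization of $Y$ has a connected \'etale $\Z/p^n$-cover. Glue it at the nodes to trivial covers of the other components, and lift the result to $\chi\in H^1(\widehat X,\Z/p^n)$. Let $t\in F$ be a uniformizer along $Y$. The class $\alpha=(\chi,t)$ has period $p^n$, since its residue along $Y$ has that order.

By Theorem \ref{lg}.i, $\chi$ vanishes over every $F_v$ other than $F_Y$. Over $F_Y$, the class $\alpha$ is split by every extension with ramification index $p^n$, since the residue field of such an extension has trivial Brauer group. By Theorem \ref{lg}.iii, it suffices to find a $P$-Galois extension of $F$ that is totally ramified along $Y$.

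Suppose that $P$ is elementary abelian. Lemma \ref{AS} gives such an extension of $F_Y$. It comes from $F$ because $H^1(F,\Z/p)\to H^1(F_Y,\Z/p)$ is onto. This surjectivity follows from Kummer theory and weak approximation over $F(\mu_p)$, followed by corestriction.

Suppose that $Y$ is almost standard, with $K_0$ as in the definition. Every group $P^j$ is a Galois group over $K$, and $K_0/K$ has finitely many subextensions. So there is a $P$-Galois extension $K'/K$ with $K'\cap K_0=K$. Then $F_YK_0K'$ is totally ramified of degree $p^n$ over $F_YK_0$. As $F_YK_0/F_Y$ is unramified, $FK'/F$ is totally ramified along $Y$.
\end{proof}

The compatibility with roots of unity in the next proof is the analogue of Liedahl's condition \cite{Lie94}.

\begin{proposition}\label{metacyclic}
Let $p^a$ be the $p$-part of the absolute ramification index of some $F_Y$. Every metacyclic $p$-group $P$ has a subgroup of index dividing $p^a$ that is admissible over $F$.
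\end{proposition}

\begin{proof}
A curve transverse to $Y$ at a general point gives a closed point $z\in C$ such that $K'=K(z)$ has the same absolute ramification index as $F_Y$. The index in $\Z_p^\times$ of the image of the cyclotomic character of $K'$ divides this number.

Write $P=\langle I,\sigma\rangle$ with $I$ cyclic and normal, and identify $I$ with $\mu_{|I|}$. Replace $\sigma$ by $\sigma^{p^a}$, and $P$ by the corresponding subgroup, of order $p^n$ say. Then $\sigma$ acts on $I$ as some element of $\Gal(K'(\mu_{|I|})/K')$ does. By Lemma \ref{points}.i we may change $z$ so as to replace $K'$ by the fixed field of that element. By freeness, there is a character $\psi$ of $K'$ onto $\Z/p^n$ such that $\sigma^{\psi(g)}$ acts on $I$ as $g$ acts on $\mu_{|I|}$, for all $g$.

There is a character $\widetilde\psi\in H^1(F,\Z/p^n)$ that equals $\psi$ over $F_z$. Indeed, $K'$ has cohomological dimension at most $1$, so $\psi$ is the corestriction of the Kummer class of a unit of $K'\otimes_KK(\mu_{p^n})$. Lift this to a unit of $\cO_{C,z}\otimes_KK(\mu_{p^n})$ and corestrict. Let $A$ be the $P$-Galois $F$-algebra defined by $\sigma^{\widetilde\psi}$.

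Choose $Q,u,y$ as in Lemma \ref{points}.ii so that $K'\subset F_Q$ and $\widetilde\psi=\psi$ over $F_Q$. Put $s=y/(y+p^{n+2})$, and let $c_s$ be a Kummer cocycle of $s$ with values in $I$. The homomorphism $g\mapsto c_s(g)\sigma^{\psi(g)}$ defines a $P$-Galois $F_Q$-algebra $A_1$. The class $\alpha_1=(\psi,s)$ has residue $\psi$ at $z$, so its period is $p^n$. Over the branch at $Q$, the element $s$ is a $p^n$-th power, so there $A_1\cong A$ and $\alpha_1=0$.

Each factor of $A_1$ contains the field $K''$ cut out by $\psi$ modulo $[P:I]$. Over $K''$, the character $\psi$ has order $|I|$, and $\sigma^\psi$ is the Kummer character of some $c\in K''$. So $cs$ is an $|I|$-th power in that factor, and there $(\psi,s)=-(\psi,c)=0$, because $\Br(K'')=0$. Lemma \ref{surgery} applies with $\alpha_0=0$.
\end{proof}

\section{Period and Index}\label{perind}

For classes of $p$-power order, Parimala and Suresh \cite{PS14} showed that the index divides the square of the period. As a tool we need the following sharper statement, and we include a proof.

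\begin{proposition}\label{pi}
Period equals index for classes of $p$-power order in $\Br(F)$.
\end{proposition}

The proof absorbs error terms into a leading symbol, as is done for discrete valuations in \cite{GIL25}, following Saltman. A leading symbol is produced by blowing up, much as in Kato's treatment of characters on surfaces \cite{Kat94}.

Until the proof of the proposition, assume $\mu_p\subset K$. Fix a valuation $v$ of $F$, nontrivial on $K$, with residue field $k$, and fix $\alpha\in\Br(F_v)[p]$. Write $\{a,b\}$ for the class of the symbol algebra of degree $p$. The elements $[c]$, and the elements $1+a$ with $v(a)\geq\rho$, are $p$-th powers in $F_v$. Over any field containing $\mu_p$, the Steinberg relation for $(1-a)/(1-ab)$ gives
\begin{equation}\label{star}
\{1-a,1-b\}=\Big\{1-ab,\,-a\,\frac{1-b}{1-a}\Big\}.
\end{equation}

\subsubsection*{Symbols in a Chart}

A \emph{chart} is a pair of regular parameters $x,y$ at the center of $v$ on a regular model, such that $p$ is a unit times a monomial in $x,y$. Let $R\subset F_v$ be the complete local ring and $\fn$ its maximal ideal. For an ideal $I\subset\fn$, let $S(I)$ be the group $\{1+I,x\}+\{1+I,y\}$. Then $S(\fn^l)=0$ for large $l$.

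If $I$ is a monomial ideal, each element of $1+I$ is, up to a $p$-th power, a finite product of factors $1-[c]m$ with $m\in I$ a monomial. Applying this to $\fn$ and using \eqref{star}, we get $\{1+I,R^\times\}\subset S(I\fn)+\{1+I\fn,R^\times\}$ for every $I\subset\fn$. Iteration gives
\begin{equation}\label{units}
\{1+I,R^\times\}\subset S(I\fn).
\end{equation}

A \emph{term} is a symbol $\{1-[c]m,w\}$, where $c\in k^\times$, $m\neq1$ is a monomial, $w$ is a Laurent monomial, and the exponent vectors of $m$ and $w$ are independent modulo $p$. We call $m$ the monomial of the term.

\begin{lemma}\label{absorb}
If $\alpha$ is congruent modulo $S(m\fn)$ to a term with monomial $m$, then $\alpha$ is a symbol. The same holds if $\alpha\equiv h\{x,y\}$ modulo $S(\fn)$ with $p\nmid h$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\equiv\{1-a,w'\}$ modulo $S(m\fn^l)$, with $l\geq1$, $a\in mR^\times$ and $w'\in wR^\times$. Work modulo $S(m\fn^{l+1})$. Up to units and $p$-th powers, $x$ and $y$ are monomials in $a$ and $w'$. By \eqref{units}, the error is therefore $\{1-af,w'\}+\{1-ag,a\}$ for some $f,g\in\fn^l$. By \eqref{star} and \eqref{units}, we have $\{1-ag,a\}\equiv\{1-a,1-g\}$ and
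\[\alpha\equiv\{(1-a)(1-af),\,w'(1-g)\}.\]
This has the original form with $l$ increased, so the error eventually vanishes.

Similarly, suppose that $\alpha\equiv h\{x',y'\}$ modulo $S(\fn^l)$, with $x'\in xR^\times$ and $y'\in yR^\times$. Modulo $S(\fn^{l+1})$, the error is $h\{u,y'\}+h\{x',u'\}$ with $u,u'\in1+\fn^l$. Then $\alpha\equiv h\{x'u,y'u'\}$, and we repeat.
\end{proof}

\begin{lemma}\label{normal}
Let $J\subset\fn$ be a monomial ideal. Assume that $pm\in J$ for every monomial $m$ with $m^p\in J$ and $v(m^p)<\rho$. Then every element of $S(J)$ is a sum of terms whose monomials are distinct, lie in $J$, and have value less than $\rho$.
\end{lemma}

\begin{proof}
List the monomials of $J$ of value less than $\rho$ as $m_1,\dots,m_r$, in nondecreasing order of value. Let $J_l$ be generated by the monomials of $J$ other than $m_1,\dots,m_{l-1}$. Then $S(J_{r+1})=0$. For $m_l=x^iy^j$, the map
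\[k^2\to S(J_l)/S(J_{l+1}),\qquad(c,c')\mapsto\{1-[c]m_l,x\}+\{1-[c']m_l,y\}\]
is additive and onto. It kills $k\cdot(i,j)$, because $\{1-[c]m_l,m_l\}=0$. So if $(i,j)\not\equiv0$ modulo $p$, each nonzero element of the quotient is represented by a term with monomial $m_l$.

If $m_l=m^p$, then $1-[c]m_l\in(1-[c^{1/p}]m)^p(1+pmR)$. Since $v(pm)>v(m_l)$, we have $pm\in J_{l+1}$, and the quotient is zero.
\end{proof}

\subsubsection*{Changing Charts}

Call a chart \emph{free} if $p$ is a unit times a power of $x$. In a free chart, comparing values shows that
\begin{equation}\label{gain}
px^{n/p}\in x^{n+1}R\qquad\text{if }p\mid n\text{ and }v(x^n)<\rho.
\end{equation}
Let $V_n$ be generated by $\{1+x^nR,x\}$ and $\{1+x^nR,R^\times\}$, where $1+x^0R$ means $R^\times$. We claim that
\begin{equation}\label{Vn}
V_n\subset S(x^nyR).
\end{equation}
Use descending induction on $n$. The group $V_n$ is generated by symbols $\{1-[c]m,x\}$ and $\{1-[c]m,1-[c']m'\}$, with monomials $m,m'\neq1$ and $x^n\mid m$. By \eqref{star}, a symbol of the second kind lies in $S(x^nyR)$ if $y\mid mm'$, and in $V_{n+1}$ otherwise. For the first kind, only $m=x^n$ needs attention. That symbol vanishes if $p\nmid n$ or $v(x^n)\geq\rho$, and otherwise it lies in $V_{n+1}$ by \eqref{gain}. This proves the claim.

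For $n,\mu\geq1$, put $J_{n,\mu}=(x^ny^{\mu+1},x^{n+1}y)$. This ideal satisfies the hypothesis of Lemma \ref{normal}, by \eqref{gain}. We say that $\alpha$ has \emph{type} $(n,\mu)$ in a free chart if it is congruent modulo $S(J_{n,\mu})$ to a term with monomial $x^ny^\mu$.

Suppose that $v(y)/v(x)=a/b$ in lowest terms, in any chart. Blowing up the center of $v$ runs the Euclidean algorithm on the two values. One more blow-up after they become equal gives a free chart $x_1,y_1$, which we call the \emph{next chart}. Here $v(x)=b\,v(x_1)$, and
\[s:=(y^b/x^a)^{\pm1}=[c_0](1-y_1)\]
for some $c_0\in k^\times$. The elements $x_1,s$ form a basis of the group of Laurent monomials in $x,y$.

\begin{lemma}\label{step}
Let $\alpha$ be a nonempty sum of terms with distinct monomials of value less than $\rho$. Let $n\,v(x_1)$ be the least of these values. Suppose that the $y$-exponents of the monomials of least value lie in an interval of length $\Delta$. Then $\alpha$ has type $(n,\mu)$ in the next chart, with $\mu-1\leq\Delta/b$.
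\end{lemma}

\begin{proof}
Work in the next chart modulo $V_{n+1}$, which lies in every $S(J_{n,\mu})$ by \eqref{Vn}. Only the terms of least value survive, and their monomials have the form $m=x_1^ns^l$. Put $w=s$ if $p\nmid n$, and $w=x_1$ if $p\mid n$. In the second case all the exponents $l$ are prime to $p$. In both cases, the second entry of each term is $m^iw^j$ up to $p$-th powers, with $p\nmid j$. Hence
\[\alpha\equiv\{1-x_1^nf(s),w\},\]
where $f$ is a Laurent polynomial whose reduction $\bar f$ is nonzero and has exponents in an interval of length $\Delta/b$.

Suppose that $p\nmid n$. Then $\bar f$ vanishes at $c_0$ to some order $\mu-1\leq\Delta/b$. So $\alpha\equiv\{1-ux_1^ny_1^{\mu-1},1-y_1\}$ for a unit $u$. By \eqref{star} and \eqref{units}, this is congruent to the term $\{1-[\bar u]x_1^ny_1^\mu,y_1^{-1}\}$ modulo $S(J_{n,\mu})$.

Suppose that $p\mid n$. Then the derivative of $\bar f$ is nonzero and vanishes at $c_0$ to some order $\mu-1\leq\Delta/b$. Thus $p\nmid\mu$, and $f(s)\equiv h^p+uy_1^\mu$ modulo $x_1$ for some integral $h$ and some unit $u$. By \eqref{gain}, dividing the first entry by $(1-x_1^{n/p}h)^p$ gives $\alpha\equiv\{1-ux_1^ny_1^\mu,x_1\}$, as required.
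\end{proof}

\begin{proof}[Proof of Proposition \ref{pi}]
By the usual induction \cite[Lemma 3.1]{GIL25}, it suffices to treat classes of period $p$ over all finite extensions of $F$. We may adjoin $\mu_p$. By Theorem \ref{lg}.iii, it suffices to show that such a class $\alpha$ has index dividing $p$ over each $F_v$.

If $v$ is trivial on $K$, or has residue field larger than $k$, then $F_v$ is discretely valued with a $C_1$ residue field. Period equals index over such a field, by a result going back to Kato \cite[Proposition 3.3]{GIL25}.

In the remaining case, write $\alpha$ as a sum of symbols over $F$, by Merkurjev--Suslin. Embedded resolution gives a chart in which all their entries are units times monomials. So $\alpha\equiv h\{x,y\}$ modulo $S(\fn)$ for some $h$.

Suppose that the value group has rational rank $2$. We may then choose the chart with $v(y)/v(x)$ irrational. If $p\nmid h$, apply Lemma \ref{absorb}. Otherwise apply Lemma \ref{normal} with $J=\fn$. If the resulting sum is nonempty, it has a unique monomial $m$ of least value. Blow-ups now change the parameters only by monomial substitutions. After finitely many of them, all the other monomials lie in $m\fn$, and Lemma \ref{absorb} applies.

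Suppose that the rational rank is $1$ and $\alpha\neq0$ over $F_v$. After passing to the next chart, we have $\alpha\in V_0\subset S(yR)$. By Lemmas \ref{normal} and \ref{step}, $\alpha$ has some type $(n,\mu)$ in a free chart. Apply Lemma \ref{normal} to the error in $S(J_{n,\mu})$, and drop the term with monomial $x^ny^\mu$ if its value is at least $\rho$. The monomials of least value then have $y$-exponents between $1$ and $\mu$. So $\alpha$ has type $(n_1,\mu_1)$ in the next chart, with
\[\mu_1-1\leq(\mu-1)/b,\qquad n_1v(x_1)<\rho.\]
If $b=1$, then $v(x_1)=v(x)$ and $n_1>n$, so this cannot happen indefinitely many times in a row. Hence we reach $\mu=1$. Since $J_{n,1}=x^ny\,\fn$, Lemma \ref{absorb} shows that $\alpha$ is a symbol over $F_v$.
\end{proof}

\section{Behavior of the $p$-Sylow Extension along the Closed Fiber}\label{vertical}

In this section $E$ is a finite extension of some $F_Y$, with uniformizer $t$ and residue field $\kappa$. Thus $[\kappa:\kappa^p]=p$. A Brauer class over $E$ is \emph{tame} if an unramified extension splits it. It then equals $(\chi,t)$ for a unique unramified character $\chi$, its residue.

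Let $\widetilde E$ be the completion of $E(T)$ for the Gauss valuation. We say that $u\in\widetilde E$ is a \emph{norm from $L$} if it is a norm from $\widetilde L$. In any valued field, $U^\gamma$ and $U^{>\gamma}$ denote the groups defined by $v(u-1)\geq\gamma$ and by $v(u-1)>\gamma$, except that $U^0$ denotes the whole multiplicative group.

\begin{lemma}\label{kato}
Let $\beta\in\Br(E)$ have $p$-power order. If $\beta\cup(1+yT^p)=0$ in $H^3(\widetilde E,\mathbb Q/\Z(2))$ for all $y\in E$ with $v(y)>0$, then $\beta$ is tame.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is not tame. We use Kato's refined Swan conductor (\cite[Sections 5 and 6]{Kat89}; see also \cite[Section 2]{BN23}). Since $\Omega^2_\kappa=0$, it gives an integer $n\geq1$ and a form $0\neq\omega\in\Omega^1_\kappa$ with the following property. For $a\in\cO_{\widetilde E}$, the class $\beta\cup(1+t^na)$ is the image of the class of $\bar a\omega$ under an injection $\Br(\kappa(T))[p]\to H^3(\widetilde E,\mathbb Q/\Z(2))$.

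Choose $x\in\kappa\setminus\kappa^p$ and $c\in\cO_E$ with $\bar c\omega=dx/x$, and take $a=cT^p$. The class of $\bar a\omega$ is the Artin--Schreier symbol $[T^p,x)=[T,x)$. It is nonzero, because the Artin--Schreier extension defined by $T$ is totally ramified at infinity and $x\notin\kappa^p$.
\end{proof}

\subsubsection*{Depth of Ramification}

For a finite extension $L/E$, Hyodo's \emph{depth} \cite{Hyo87} is
\[d(L/E)=\min_{g\in L^\times}\big(v(\Tr g)-v(g)\big).\]
It lies between $0$ and $v([L:E])$. In a tower we have $d(L/E)\leq d(M/E)\leq d(M/L)+d(L/E)$. For the second inequality, scale an optimal element for $M/L$ so that its trace is an optimal element for $L/E$. Hence the \emph{deficiency}
\[\delta(L/E)=v([L:E])-d(L/E)\]
is nonnegative and superadditive in towers. We need three elementary facts.

\begin{enumerate}
\item[(a)] If $y\in\widetilde E$ and $v(y)>d(L/E)+1/(p-1)$, then $\exp y$ is the norm of $\exp y'$ for some $y'\in\widetilde L$ with $v(y')=v(y)-d(L/E)$.
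\item[(b)] Let $\mu_p\subset E$ and $a\in E^{\times p}U^\gamma$ with $0\leq\gamma\leq\rho$. Then $E(a^{1/p})/E$ has depth at most $1-\gamma/\rho$, and every element of $U^{>\rho-\gamma}$ in $\widetilde E$ is a norm from $E(a^{1/p})$.
\item[(c)] Let $\Omega_E$ be the module of logarithmic differentials of $\cO_E$ modulo $p$. It is free of rank $2$ over $\cO_E/p$. For $0<\epsilon\leq1$, we have $a\in E^{\times p}U^\epsilon$ if and only if $v(\dlog a)\geq\epsilon$ in $\Omega_E$.
\end{enumerate}

For (a), take $y'=yg/\Tr g$ with $g$ optimal.

For (b), we may assume that $\gamma>0$ and that $a\in U^\gamma$ is not a $p$-th power. Then $(a^{1/p}-1)^{p-1}$ has trace $\pm p$ and value at least $\gamma/\rho$. The statement about norms follows from \eqref{star}, because $U^{>\rho}$ consists of $p$-th powers.

For (c), write $\cO_E/p$ as a truncated polynomial ring in $t$ over $\kappa$, and let $x$ be a $p$-basis of $\kappa$. Then $\dlog t$ and $dx$ form a basis, dual to $t\partial_t$ and $\partial_x$. If $a\notin E^{\times p}U^{>0}$, then $\dlog a$ is nonzero modulo $t$. Otherwise we can multiply $a$ by a $p$-th power so that $a=1+y$, where either $v(y)\geq1$, or $v(y)>0$ and $y\notin E^{\times p}U^{>0}$. Now use $\dlog a=(y/a)\dlog y$.

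\begin{lemma}\label{two}
Let $\mu_p\subset E$, and let $A$ be a nonempty finite subset of $E^{\times p}U^\gamma$, where $0\leq\gamma<\rho$. There are $a,b\in A$ such that $A\subset E'^{\times p}U^{1+\gamma/p}$ in the field $E'=E(a^{1/p},b^{1/p})$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, the span of any finite family in $\Omega_E$ is spanned by two of its members. If $\gamma=0$, apply this to the forms $\dlog c$ for $c\in A$. They all vanish in $\Omega_{E'}$, and (c) gives the result.

Let $\gamma>0$. We may write each $c\in A$ as $1+y_c$ with $v(y_c)\geq\gamma$, and ignore those with $y_c=0$. There is nothing to prove if all $v(y_c)\geq\rho$. So, increasing $\gamma$, we may assume that $\gamma=v(y)$ for one of these elements $y$. Put $\epsilon=1-\gamma/\rho$, so that $\gamma+\epsilon=1+\gamma/p$, and put $\eta_c=(y_c/y)\dlog y_c$.

Over any finite extension $E'$, the following are equivalent:
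\begin{itemize}
\item $c\in E'^{\times p}U^{\gamma+\epsilon}$;
\item $v(y_c-w^p)\geq\gamma+\epsilon$ for some $w\in E'$;
\item $v(\eta_c)\geq\epsilon$ in $\Omega_{E'}$.
\end{itemize}
For the first equivalence, note that $(1+w)^p\in U^\gamma$ exactly when $v(w)\geq\gamma/p$. In that case $(1+w)^p-1-w^p$ has value at least $\gamma+\epsilon$. The second equivalence is (c), applied to $y_c$. Now choose $a,b$ so that $\eta_a,\eta_b$ span all the $\eta_c$.
\end{proof}

\begin{lemma}\label{elementary}
If $M/E$ is Galois with group $(\Z/p)^r$, then $\delta(M/E)\geq(r-2)/2$ and $\delta(M/E)>r-4$.
\end{lemma}

\begin{proof}
We may adjoin $\mu_p$, since an extension of degree prime to $p$ has depth $0$. Apply Lemma \ref{two} repeatedly to a set of Kummer generators. After $h$ rounds we can take $\gamma=\rho(1-p^{-h})$. By (b), the next round consists of at most two steps of degree $p$, each of depth at most $p^{-h}$. There are $r$ steps in all. Hence $d(M/E)<2\rho\leq4$, and $d(M/E)\leq2+(r-2)/p$ for $r\geq2$.
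\end{proof}

For the exact classification we need a finer statement about groups of order $p^3$.

\begin{lemma}\label{cube}
Let $\mu_p\subset E$, and let $M/E$ be Galois with a group of order $p^3$ and exponent $p$. If $u\in\widetilde E$ lies in $U^{>1/(p-1)}$, then $u^{p^2}$ is a norm from $M$. If $p=2$, this also holds for $u=1+yT^2$ with $y\in E$ and $v(y)=1$.
\end{lemma}

\begin{proof}
Suppose first that the group is abelian. By Lemma \ref{two}, there is a subfield $E'=E(a^{1/p},b^{1/p})$ of degree $p^2$ such that $M=E'(c^{1/p})$ with $c\in U^1$. By (b), all of $U^{>1/(p-1)}$ in $\widetilde{E'}$ consists of norms from $M$. Since $u^{p^2}=N_{E'/E}(u)$, the first assertion follows.

Now let $p=2$, so that the group is abelian, and let $u=1+yT^2$ with $v(y)=1$. Then $u^4\in U^3$. If $d(E'/E)<2$, fact (a) shows that $u^4$ is the norm of an element of $U^{>1}$ in $\widetilde{E'}$, and we are done.

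If $d(E'/E)=2$, then both steps of $E\subset E(\sqrt a)\subset E'$ have depth $1$. By (b), the initial form of $a$ is not a square in the graded ring of $E$, and that of $b$ is not a square in the graded ring of $E(\sqrt a)$. The graded ring $\kappa[t^{\pm1}]$ of $E$ has rank $4$ over its subring of squares. So the initial forms of $1,a,b,ab$ are a basis. Modulo elements of value greater than $1$, we can therefore write $y=\sum_{i,j\in\{0,1\}}y_{ij}^2a^ib^j$, with each summand of value at least $1$. Then
\[u\in(1+y_{00}T)^2\prod_{(i,j)\neq(0,0)}(1-y_{ij}^2a^ib^jT^2)\cdot U^{>1}.\]
Each explicit factor is a norm from a quadratic subfield, so its fourth power is a norm from $M$. The first assertion handles $U^{>1}$.

Finally, suppose that the group is nonabelian. Then $p$ is odd and it is the Heisenberg group. Let $E'=E(a^{1/p},b^{1/p})$ be the maximal abelian subextension. The existence of $M$ forces $\{a,b\}=0$, so $b$ is a norm from $E_1=E(a^{1/p})$. Let $\sigma$ generate $\Gal(E_1/E)$, and put
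\[s=\min_{w\in E_1^\times}v(\sigma w/w-1),\qquad d_1=d(E_1/E).\]
If $w$ attains this minimum and has minimal polynomial $f$, then $w^{p-1}/f'(w)$ has trace $1$ and value $-(p-1)s$. So $d_1\leq(p-1)s$.

The norm element of $\Z[\sigma]$ is congruent to $(\sigma-1)^{p-1}$ modulo $p$, and $\sigma-1$ maps $U^\gamma$ into $U^{\gamma+s}$. Hence $b\in E_1^{\times p}U^{d_1}$. Since $u^p\in U^{>\rho}$, fact (a) shows that $u^p$ is the norm of an element of $U^{>\rho-d_1}$ in $\widetilde{E_1}$. By (b), that element is a norm from $E'$. So $u^p$ is a norm from $E'$, and $u^{p^2}$ is a norm from $M$.
\end{proof}

Let $\ell$ be the least integer $\ell\geq0$ with $p^\ell(p-1)>e$. Then $p^\ell\leq2e$.

\begin{proposition}\label{wild}
Let $L/F_Y$ be Galois, with a $p$-Sylow subgroup $P$ of order $p^n$. Suppose that $L$ splits a class $\alpha$ of $p$-power order.
\begin{enumerate}
\item[i.] If $j\geq1$ and $\delta(L/L^P)\geq\ell+j$, then $p^{n-j}\alpha$ is tame.
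\item[ii.] If $e<p-1$ or $e=1$, and $P$ is not metacyclic, then $p^{n-1}\alpha$ is tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=1+yT^p$ with $y\in F_Y$ and $v(y)>0$, so that $v(y)\geq1/e$. Take $j=1$ in part ii. The degree $[L^P:F_Y]$ is prime to $p$. By Lemma \ref{kato} and the projection formula, it suffices to show that $u^{p^{n-j}}$ is a norm from $L$ to $L^P$.

For i, each $p$-th power sends $U^\gamma$ into $U^{\min(p\gamma,\gamma+1)}$, so $u^{p^\ell}\in U^{>1/(p-1)}$. Since $0\leq d(L/L^P)\leq n-j-\ell$, fact (a) applies to $u^{p^{n-j}}$.

For ii, we may adjoin $\mu_p$ to $L$, so that $\mu_p\subset L^P$. By Blackburn's list of minimal nonmetacyclic $p$-groups \cite[Theorem 3.2]{Bla61}, every nonmetacyclic $p$-group has a section $H/H_0$ of order $p^3$ and exponent $p$. By Lemma \ref{cube}, $u^{p^2}$ is a norm from $L^{H_0}$ to $L^H$. So $u^{|H|/p}$ is a norm from $L$ to $L^H$. Its norm to $L^P$ is $u^{|P|/p}$.
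\end{proof}

\subsubsection*{Tame Classes}

The next lemma uses the argument of \cite[Proposition 3.2]{HHK11}.

\begin{lemma}\label{residue}
Let $L$ be a Galois extension of any complete discretely valued field, with a $p$-Sylow subgroup $P$ of order $p^n$. Suppose that $L$ splits $(\chi,t)$, where $t$ is a uniformizer and $\chi$ is unramified of order $p^n$. Then the residue extension of $L/L^P$ is separable and cyclic.
\end{lemma}

\begin{proof}
Over $L^P$, the residue is a character $\chi'$ that still has order $p^n$. Let $p^a$ be the ramification index of $L/L^P$. Then $p^a\chi'$ vanishes over the residue field of $L$. So the residue extension, which has degree $p^{n-a}$, contains a cyclic extension of that same degree.
\end{proof}

\begin{lemma}\label{reciprocity}
Let $\beta\in\Br(C)$ have order $p$ and be tame over every $F_Y$. Then $\beta$ is nonzero over $F_Y$ for some $Y$ of positive $p$-rank.
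\end{lemma}

\begin{proof}
The residue $\chi$ along some $Y$ is nonzero. Otherwise purity would put $\beta$ in $\Br(\widehat X)$, which is zero \cite[Theorem 3.1]{Gro68}. It remains to show that $\chi$ is unramified on the normalization of $Y$.

Take regular parameters $x,y$ of $\widehat{R_Q}$ at a closed point $Q$, such that $x=0$ is a branch of $Y$ and $p$ is a unit times a monomial. Suppose that $\chi$ is ramified on this branch. Then it is the Artin--Schreier class of some $f=cy^{-j}+\cdots\in k((y))$, with $c\neq0$, $j>0$ and $p\nmid j$.

Let $k'$ be the perfect closure of $k(T)$, and let $R'$ be the completed tensor product of $\widehat{R_Q}$ with $W(k')$ over $W(k)$. By \cite[Proposition 1.7]{Kat86}, the residue maps form a complex
\[H^3(\operatorname{Frac}R',\mu_p^{\otimes2})\to\bigoplus_{\operatorname{ht}\mathfrak p=1}\Br(\kappa(\mathfrak p))[p]\to H^1(k',\Z/p).\]
Consider $\beta\cup(1+[T]y^j)$. It is defined over $R'[1/p]$, so it has no residue away from $xy=0$. If $y\mid p$, its residue at $y$ is zero, because $\beta$ is tame there and $1+[T]y^j$ reduces to $1$. Its residue at $x$ is $\pm[f,1+Ty^j)$. The image of this in $H^1(k',\Z/p)$ is the Artin--Schreier class of
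\[\pm\operatorname{Res}\big(f\dlog(1+Ty^j)\big)=\pm jcT.\]
That class is nonzero, which is a contradiction.
\end{proof}

\subsubsection*{Long Cyclic Extensions}

Our last auxiliary result is in the spirit of Miki \cite{Mik74} and Kurihara \cite{Kur87}, who found obstructions to cyclic extensions of large degree when the residue field is imperfect. We prove the form that we need.

\begin{proposition}\label{standard}
If $E=F_Y$ has totally ramified cyclic extensions of arbitrarily large $p$-power degree, then $Y$ is almost standard.
\end{proposition}

\begin{proof}
By Epp's theorem \cite{Epp73}, there is a finite Galois extension $K_1/K$ such that $E_1=EK_1$ has the same value group as $K_1$. Let $x\in E_1$ lift a separating transcendence basis of the residue field. Then $E_1$ is unramified over the completion of $K_1(x)$. Put $\partial=d/dx$. The operators $\partial^i/i!$ do not decrease values on $E_1K'$, for any finite $K'/K_1$. The continuous $K_1$-derivations of $E_1$ form a line, so by Hilbert's Theorem 90 some nonzero multiple $h\partial$ preserves $E$.

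We first show that $E$ has uniformizers $t$ with $v(\partial t/t)$ arbitrarily large. Let $\psi$ be a totally ramified character of order $p^m$ that is $p^m$ times another character, and let $L/E$ be its field. Put $K'=K_1(\mu_{p^m})$, $K''=K_1(\mu_{p^{2m}})$ and $E'=E_1K'$. Write $LE'=E'(\theta)$, where $a=\theta^{p^m}$ represents $\psi$ in Kummer theory.

The divisibility of $\psi$ gives $(\psi,\zeta_{p^m})=0$ over $E'$. By antisymmetry of the symbol, $a$ is the norm of some $a''\in E_1K''$. Hence
\[\partial a/a=\Tr(\partial a''/a'')\in\Tr_{K''/K'}(\cO_{K''})\,\cO_{E'}.\]
The different of $K''/K'$ has value $m+O(1)$, by comparison with the cyclotomic tower of $W(k)[1/p]$. So the element $\partial\theta/\theta\in E'$ has value at least $-c$, for some $c\geq0$ independent of $m$.

It follows that, for each $u\in(LE')^\times$, the series $\sum\partial^iu\,Z^i/i!$ converges on the disc $v(Z)\geq c+2$. It has no zero there, because the series of $1/u$ is its inverse. Therefore $v(\partial u/u)\geq-c-2$.

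Let $t$ be the norm of a uniformizer $t_L$ of $L$. It is a uniformizer of $E$, and
\[h\,\partial t/t=\Tr_{L/E}(h\,\partial t_L/t_L).\]
By the Hasse--Arf theorem \cite[V.7]{Ser79}, the $m$ upper breaks of $L/E$ are distinct positive integers. The conductor-discriminant formula then shows that the different of $L/E$ has value at least $m\,v(t)/2$. So $v(\partial t/t)\to\infty$ as $m\to\infty$.

Now let $\Gamma$ be the inertia group of $E_1/E$, and put $K_0=K_1^\Gamma$. Then $EK_0/E$ is unramified. Let $E_*\subset E_1$ be the unramified extension of the completion of $K_0(x)$ with the same residue field as $E_1$. Thus $E_1=E_*\otimes_{K_0}K_1$. For $\tau\in\Gamma$, let $\tau_*\in\Gal(E_1/E_*)$ agree with $\tau$ on $K_1$.

The automorphism $\phi=\tau_*^{-1}\tau$ is $K_1$-linear and trivial on the residue field. It is therefore given by the Taylor series in $\eta=\phi(x)-x$, which has positive value. Since $\tau t=t$, we get
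\[\tau_*^{-1}t-t=\sum_{i\geq1}\frac{\eta^i}{i}\,\frac{\partial^{i-1}}{(i-1)!}(\partial t).\]
This has value at least $v(\partial t)-c'$, with $c'$ independent of $t$. For large $m$, the average $|\Gamma|^{-1}\sum\tau_*t$ thus has the same value as $t$. This average lies in $E_*$, which has the same value group as $K_0$. Hence so does $EK_0$.
\end{proof}

\section{Main Theorem}\label{mainsection}

\begin{theorem}\label{main}
Let $K$ be a complete discretely valued field of characteristic $0$ with algebraically closed residue field of characteristic $p>0$. Let $F$ be the function field of a geometrically connected smooth projective $K$-curve, with $\widehat X$ and $e$ as in the introduction. Let $G$ be a finite group with $p$-Sylow subgroup $P$.
\begin{enumerate}
\item[i.] Suppose that $e<p-1$ or $e=1$. Then $G$ is admissible over $F$ if and only if it satisfies \textup{(S)} and either $P$ is metacyclic or some component has positive $p$-rank.
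\item[ii.] If some almost standard component has positive $p$-rank, then $G$ is admissible if and only if it satisfies \textup{(S)}.
\item[iii.] Suppose that components of positive $p$-rank exist but none is almost standard. Then $G$ is admissible if it satisfies \textup{(S)} and $P$ is elementary abelian, but $(\Z/p^m)^3$ is not admissible for large $m$.
\item[iv.] Suppose that all components have $p$-rank zero. If $G$ is admissible, then $P$ has a characteristic metacyclic subgroup of index at most $p^5(2e)^6$, and every subgroup of $P$ is generated by at most $\log_pe+5$ elements. Conversely, every metacyclic $p$-group has an admissible subgroup of index at most $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (S) is necessary by \cite[Proposition 3.5]{HHK11}. We first collect the constructions. We then restrict $P$ by finding a valuation at which the Brauer class of the division algebra keeps its full $p$-primary period.

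\medskip\noindent\textit{Constructions}\smallskip

Every assertion that a group is admissible follows from Propositions \ref{reduction}, \ref{positive} and \ref{metacyclic}. For part i, note that the absolute ramification index of each $F_Y$ is prime to $p$. So every component is almost standard, and $a=0$ in Proposition \ref{metacyclic}. In particular, part ii is proved.

\medskip\noindent\textit{Three Alternatives}\smallskip

Let $L/F$ be a $G$-Galois maximal subfield of a division algebra, and let $|P|=p^n>1$. Let $\alpha$ be the $p$-primary part of the class of this algebra. By Proposition \ref{pi}, the class $\beta=p^{n-1}\alpha$ has order $p$. If $\beta$ is nonzero over a completion of $F$, then $p^n$ divides the local degree of $L$. So a decomposition group there contains $P$. By Lemma \ref{reciprocity}, one of the following holds.
\begin{enumerate}
\item[(1)] $\beta$ is ramified at a closed point $z\in C$.
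\item[(2)] $\beta$ is not tame over some $F_Y$.
\item[(3)] $\beta$ is nonzero over $F_Y$ for some $Y$ of positive $p$-rank.
\end{enumerate}
In case (1), the residue of $\alpha$ at $z$ has order $p^n$. The inertia group at $z$ is cyclic, because $K(z)$ has characteristic $0$. So $P$ is metacyclic by Lemma \ref{residue}.

\medskip\noindent\textit{The Case of $p$-Rank Zero}\smallskip

Here (3) is impossible, and in case (1) all the restrictions in i and iv hold. Assume (2). If $e<p-1$ or $e=1$, then $P$ is metacyclic by Proposition \ref{wild}.ii. This completes part i.

In general, Proposition \ref{wild}.i shows that the local extension with group $P$ has deficiency $\delta<\ell+1$. If $P$ has an elementary abelian section of rank $r$, then superadditivity and Lemma \ref{elementary} give $r-4<\ell+1$. So $r\leq\ell+4\leq\log_pe+5$. Applied to Frattini quotients, this bounds the number of generators of every subgroup.

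Let $P_0=P$, let $P_{i+1}$ be the Frattini subgroup of $P_i$, and let $r_i$ be the rank of $P_i/P_{i+1}$. Superadditivity and Lemma \ref{elementary} also give
\[\sum_i\max(r_i-2,0)\leq2\delta<2\ell+2.\]
Let $h\geq1$ be least with $r_h\leq2$. A two-generator normal subgroup of a finite $p$-group that lies in the Frattini subgroup is metacyclic \cite[Theorem 44.12]{Ber08}. So $P_h$ is metacyclic. For $0<i<h$ we have $r_i\leq3(r_i-2)$, and therefore
\[[P:P_h]\leq p^{2+3(2\ell+1)}\leq p^5(2e)^6.\]
This completes part iv.

\medskip\noindent\textit{Components That Are Not Almost Standard}\smallskip

Suppose that $G=(\Z/p^m)^3$ is admissible for infinitely many $m$. Fix $j\geq1$ and choose such an $m\geq2\ell+4j$. Since $G$ is not metacyclic, (1) does not hold.

Let $Y$ be any component with $\beta\neq0$ over $F_Y$. The local extension is a tower of $m$ steps with group $(\Z/p)^3$. By Lemma \ref{elementary}, its deficiency is at least $m/2\geq\ell+2j$. By Proposition \ref{wild}.i, the class $p^{n-2j}\alpha$ is tame over $F_Y$, and hence so is $\beta$. Thus (2) does not hold, and we can choose $Y$ of positive $p$-rank.

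Over $F_Y$, the tame class $p^{n-2j}\alpha$ has order $p^{2j}$. It is split by any subextension with group $(\Z/p^j)^2$, since the remaining degree is $p^{n-2j}$. By Lemma \ref{residue}, that subextension has a separable cyclic residue extension. So its inertia group contains an element of order $p^j$, and therefore maps onto some quotient $\Z/p^j$ of $(\Z/p^j)^2$. This quotient defines a totally ramified cyclic extension of $F_Y$ of degree $p^j$.

One component $Y$ arises for infinitely many $j$. It has positive $p$-rank, and it is almost standard by Proposition \ref{standard}. This completes part iii.
\end{proof}

\subsubsection*{Two Examples}

\begin{example}\label{torsor}
Case iii occurs. Let $\mathcal E$ be an elliptic curve over $\cO_K$ with ordinary reduction, so that $\mu_p\subset\mathcal E$. Let $\widehat X$ be the quotient of $\mathcal E\times\operatorname{Spec}\cO_K[\pi^{1/p}]$ by the diagonal action of $\mu_p$. The action is free, so $\widehat X$ is regular. Its closed fiber is $pY$, where $Y=\mathcal E_k/\mu_p$ has positive $p$-rank.

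The residue field of $F_Y(\pi^{1/p})$ is $k(\mathcal E_k)$, which is inseparable over $k(Y)$. If $Y$ were almost standard, every field $F_YK_0K'$ would have the same residue field as $F_YK_0$, and that field is separable over $k(Y)$. So $Y$ is not almost standard.
\end{example}

\begin{example}\label{tate}
Let $r=p^N>1$, and let $K\supset\mu_p$ have absolute ramification index $e=12(p-1)r$. We show that $(\Z/p)^N$ is admissible over the function field of a Tate curve over $K$. This curve is in case iv, and $N\geq\log_pe-4$. In this example $\ord$ denotes $e\cdot v$.

Over $k((\pi))$, the Witt vector $(1/\pi,0,\dots,0)$ defines a cyclic extension of degree $r$ with largest upper break $r/p$. By Deligne \cite{Del84}, the extensions with breaks less than $e$ are the same for $K$ and for $k((\pi))$. So $K$ has a cyclic extension $K'$ of degree $r$ whose different has $\ord$ at most $r/p+1\leq r$. Let $\psi$ be a faithful character of its Galois group. Let $\varpi$ be a uniformizer of $K'$, with minimal polynomial $g$, and take $\pi$ to be its norm. Over any complete valued extension $E$ of $K$, the following hold.
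\begin{itemize}
\item If $\ord(u-1)>2r$, then $(\psi,u)=0$. To see this, choose $c\in\cO_{K'}$ with $\ord\Tr c\leq r$, and solve $N_{K'/K}(1+cZ)=u$ by Hensel's lemma.
\item If $\ord g(x)>2r$ for some $x\in E$, then $K'\subset E$. Indeed, the nearest root $\varpi'$ satisfies $\ord(x-\varpi')>r$, and Krasner's lemma applies.
\end{itemize}

Let $C=\mathbb G_m/\pi^{2\Z}$, with coordinate $x$, and put
\[\vartheta(x)=\prod_{i\geq0}(1-\pi^{2i}x)\prod_{i\geq1}(1-\pi^{2i}/x),\qquad f=\frac1x\,N_{K'/K}\Big(\frac{\vartheta(x/\varpi)}{\vartheta(x\varpi)}\Big).\]
Since $\vartheta(\pi^2x)=-\vartheta(x)/x$, we have $f\in F$. Let $\alpha=(\psi,f)$. At the Gauss valuation with $\ord x=0$, this class equals $-(\psi,x)$. It has order $r$ there, because norms of units have residues that are $r$-th powers. The zeros and poles of $f$ have residue field $K'$, so $\alpha$ vanishes over $F_z$ for every closed point $z\in C$.

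Put $a=f/\pi^{8r}$ and $\lambda=\zeta_p-1$, and let $c_1,\dots,c_N$ be the Teichm\"uller lifts of a basis of $\mathbb F_r$. Let $L=F(\theta_1,\dots,\theta_N)$, where
\[(1+\lambda\theta_i)^p=1+\lambda^pc_ia.\]
It suffices to show that $L$ splits $\alpha$. By Theorem \ref{lg}.iii, we may work over a completion $E$ of $L$ that extends the valuation of $K$, and we may assume $K'\not\subset E$.

The tautological point of $C(E)$ comes from some $x\in E^\times$ with $|\ord x|\leq1$. Up to a unit, $f=g(x)/(\pi x^{r+1}g(1/x))$. Here $x^rg(1/x)$ is a unit if $\ord x\geq0$, and $g(x)/x^r$ is a unit if $\ord x\leq0$. Since $K'\not\subset E$, we get $|\ord f|\leq3r$. Hence $-11r\leq\ord a\leq-5r$, and $\ord(\lambda a)>0$.

The equation for $\theta_i$ has the form $\theta^p-\theta+\lambda h(\theta)=c_ia$, where $h\in\cO_K[\theta]$ has degree less than $p$. Let $\Theta^r-\Theta=a$. By Hensel's lemma, there is a unique root $\theta_i$ congruent to $\sum_{l<N}(c_i\Theta)^{p^l}$ modulo the maximal ideal. Replace $\Theta$ by the root that Lemma \ref{AS} attaches to $j\in\mathbb F_r$. Modulo the maximal ideal, this changes $\theta_i$ by $\Tr_{\mathbb F_r/\mathbb F_p}(\bar c_ij)$. So the Galois-equivariant map $\Theta\mapsto(\theta_i)_i$ is injective, and therefore $\Theta\in E$.

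Finally, $a=\Theta^r(1-\Theta^{1-r})$ and $\ord\Theta^{1-r}\geq5(r-1)>2r$. Hence $\alpha=(\psi,a)=0$ over $E$.
\end{example}

\end{document}
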